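# Random walk in cooling random environment: large deviations in all dimensions and inside the flat piece

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena, Chino, da Costa and den Hollander [2] showed that a one-dimensional random walk in a random environment keeps its quenched large deviation rate function when the environment is resampled at times with diverging increments. We extend this theorem to every dimension, remove the nesting assumption, and require only that the resampling times have density zero. In the setting of [2] this condition is also necessary. We then treat the flat piece, where the rate function vanishes, which was left open in [2]. For regularly varying increments we prove quenched and annealed large deviation principles at subexponential rates and identify both rate functions. The quenched one is expressed through the time constant of a Poissonian first-passage problem, whereas the static model has no almost sure limit on the corresponding scale. The proofs also yield a concentration inequality of optimal order for quenched cumulants, and a limit law for the cost of a slowdown in a static environment.

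## 1 Introduction, main results and discussion

The large deviations of Random Walk in Random Environment (RWRE) are shaped by traps. A walk with positive speed can slow down by waiting in a trap, and this costs less than exponentially much. The rate function in the Large Deviation Principle (LDP) therefore vanishes on a whole interval, the *flat piece*.

Random Walk in Cooling Random Environment (RWCRE), introduced by Avena and den Hollander [7], gives the traps a finite lifetime by replacing the environment with an independent copy at prescribed times. In dimension one, for diverging increments of these times, a strong law of large numbers and a quenched LDP were obtained in [2]. Later work treats recurrence and fluctuations [3, 6] and laws of large numbers for more general resampling [4]. The survey [5] adds an annealed LDP at rate $n$, again in dimension one.

We strengthen the LDP of [2] in two directions. At rate $n$ we prove it in all dimensions, under a sharp condition on the resampling (Theorem 1.4). Inside the flat piece we find the correct rates and rate functions (Theorems 1.5 and 1.6), and these do depend on the cooling.

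**Outline.** Sections 1.1 and 1.2 define the models, Section 1.3 states the results, and Section 1.4 relates them to earlier work. Section 2 proves the concentration inequality. Section 3 analyses slowdown in one environment, and Section 4 in finitely many successive environments. The LDPs are proved in Section 5.

### 1.1 RWRE: known facts

Let $|\cdot|$ be the $\ell^1$-norm on $\mathbb R^d$ and $\mathbb D$ its closed unit ball. An environment $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $(\omega(x,e))_{|e|=1}$. Throughout, its law $\mu$ is i.i.d. and uniformly elliptic: $\omega(x,e)\ge\mathfrak c>0$. The RWRE $Z$ jumps from $x$ to $x+e$ with probability $\omega(x,e)$. Its quenched and annealed laws are $P^\omega_x$ and $P^\mu_x$.

For $d=1$, let $H_y$ be the hitting time of $y$, put $\rho_x=\omega(x,-1)/\omega(x,1)$, and write $\langle\cdot\rangle$ for the average over one site. As in [2], $\mu$ is *basic* if both $\rho<1$ and $\rho>1$ have positive probability. By reflection we assume $\langle\log\rho\rangle\le0$. Then $Z_n/n\to v=(1-\langle\rho\rangle)_+/(1+\langle\rho\rangle)$ a.s. [25].

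**Proposition 1.1 (LDP for RWRE [19, 11, 26]).** *The sequence $Z_n/n$ satisfies the LDP with rate $n$ under $P_0^\omega$ for $\mu$-a.e. $\omega$, and under $P_0^\mu$. The rate functions $\mathcal I$ and $\mathcal I^{\rm ann}$ are deterministic, convex, finite and continuous on $\mathbb D$, and infinite elsewhere. If $d=1$ and $\mu$ is basic, both have zero set $[0,v]$.*

Let $\Lambda$ and $\Lambda^{\rm ann}$ be their Legendre transforms. By Varadhan's lemma,
$$\tfrac1n\log E_0^\omega[e^{\lambda\cdot Z_n}]\to\Lambda(\lambda)\ \text{ a.s.},\qquad \tfrac1n\log E_0^\mu[e^{\lambda\cdot Z_n}]\to\Lambda^{\rm ann}(\lambda).\tag{1.1}$$

Call $\mu$ *ballistic* if $d=1$, $\mu$ is basic and $v>0$. In that case a unique $s>1$ solves $\langle\rho^s\rangle=1$, and we put $\kappa=1-1/s$.

**Proposition 1.2 (Annealed slowdown [13]).** *If $\mu$ is ballistic and $0<u<v$, then $P_0^\mu(Z_n\le un)=n^{1-s+o(1)}$.*

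Call $\mu$ *non-arithmetic* if $\log\rho$ is not supported on any $a\mathbb Z$. Define
$$U=\sum_{j\ge0}\rho_1\cdots\rho_j,\qquad M=2U-1,\qquad h(a)=\langle(1+\rho+\rho a)^s-(\rho a)^s\rangle .$$
Since $M$ has the law of $1+\rho+\rho M$ with $\rho$ independent of $M$, the Kesten–Goldie theorem applies.

**Proposition 1.3 (Tail of the series [20, 18]).** *If $\mu$ is ballistic and non-arithmetic, then $\mu(U>t)\sim C_Ut^{-s}$, where $2^sC_U=\int h(M)\,d\mu\,/\,(s\langle\rho^s\log\rho\rangle)\in(0,\infty)$.*

We set
$$K=C_U\int h(M)\,d\mu=2^ss\,\langle\rho^s\log\rho\rangle\,C_U^2 .$$

### 1.2 RWCRE and trap percolation

A *cooling map* is a strictly increasing $\tau:\mathbb N_0\to\mathbb N_0$ with $\tau(0)=0$. Put $T_k=\tau(k)-\tau(k-1)$ and $\ell(n)=\min\{k:\tau(k)>n\}$. Let $\Omega=(\omega_k)_{k\in\mathbb N}$ have law $\mu^{\mathbb N}$. The RWCRE is the Markov chain with
$$P^{\Omega,\tau}(X_{n+1}=x+e\mid X_n=x)=\omega_{\ell(n)}(x,e).\tag{1.2}$$
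Its annealed law is $P_0^{\mu,\tau}$. We write $\mathbb P,\mathbb E$ for probability and expectation over environments.

We call $\tau$ *regular of index $\beta\ge0$* if $T_k\to\infty$ and $T_k/k^\beta$ is slowly varying. This includes all polynomial and logarithmic cooling maps. For such $\tau$, as $N\to\infty$ (see [8]),
$$\frac{T_{\lfloor xN\rfloor}}{T_N}\to x^\beta\ \text{ locally uniformly in }x>0,\qquad \tau(N)\sim\frac{NT_N}{1+\beta}.\tag{1.3}$$

The quenched cost of a slowdown will be described by the following model. Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes on $\mathbb R\times(0,\infty)$ with intensity $K\,dz\,sw^{s-1}dw$. A point $(z,w)$ represents a trap at $z$ with escape rate $w$. For $x<y$ put
$$W_k(x,y)=\min\{w:(z,w)\in\Pi_k,\ x<z<y\},\qquad c_k(x,y)=\Big(1-\frac{y-x}{v}\Big)_+W_k(x,y),$$
and put $c_k(x,y)=\infty$ for $x\ge y$. In words, a particle travels from $x$ to $y$ at speed $v$ and spends the rest of one time unit in the best trap on its way. For $y,u>0$ define
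$$L_m(y)=\inf_{0=x_0<\dots<x_m=y}\ \sum_{k=1}^mc_k(x_{k-1},x_k),\qquad F(u)=\lim_{m\to\infty}\frac{L_m(mu)}m .$$
The limit exists and is deterministic (Lemma 4.1). Finally, with $\gamma(t)=t^{-\beta/(s(1+\beta))}$, let
$$F_\beta(u)=\inf\Big\{\int_0^1\gamma(t)F(\phi(t))\,dt:\ \phi>0\text{ a step function},\ \int_0^1\phi\le u\Big\}.\tag{1.4}$$

### 1.3 Main results

**Theorem 1.4 (LDP in all dimensions).**

(a) *Let $d\ge1$ and $\ell(n)/n\to0$. Then, for a.e. $\Omega$, $X_n/n$ under $P_0^{\Omega,\tau}$ satisfies the LDP with rate $n$ and rate function $\mathcal I$. Under $P_0^{\mu,\tau}$ it does so with $\mathcal I^{\rm ann}$.*

(b) *If $d=1$ and $\mu$ is basic, then the quenched conclusion of* (a) *holds only if $\ell(n)/n\to0$.*

**Theorem 1.5 (Quenched LDP inside the flat piece).** *Let $\mu$ be ballistic and non-arithmetic, and let $\tau$ be regular of index $\beta$. Then, for a.e. $\Omega$, $X_n/n$ under $P_0^{\Omega,\tau}$ satisfies the LDP with rate*
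$$a_n=n\,T_{\ell(n)}^{-1/s}$$
*and with rate function $F_\beta$ on $(0,v]$ and $\infty$ elsewhere. On $(0,v]$ the function $F_\beta$ is finite, convex and strictly decreasing, with $F_\beta(v)=0$ and $F_\beta(u)\asymp u^{-1/s}$ as $u\downarrow0$.*

**Theorem 1.6 (Annealed LDP inside the flat piece).** *Let $\mu$ be ballistic and $\tau$ regular of index $\beta$. Then $X_n/n$ under $P_0^{\mu,\tau}$ satisfies the LDP with rate $\ell(n)\log T_{\ell(n)}$ and with rate function*
$$(s-1)\big[1-(u/v)^{1/(1+\beta)}\big]\quad\text{on }[0,v],\qquad\infty\quad\text{elsewhere}.$$

The next two results are the main tools.

**Theorem 1.7 (Exponential concentration).** *Let $d\ge1$, $x\in\mathbb D$, $\lambda\in\mathbb R^d$ and $\varepsilon>0$. There are $C,c,\eta>0$ such that, for all $\tau$ and $n$ with $\ell(n)\le\eta n$,*
$$\mathbb P\Big(P_0^{\Omega,\tau}(|X_n/n-x|\le\varepsilon)<e^{-n(\mathcal I(x)+\varepsilon)}\Big)\le Ce^{-cn},\tag{1.5}$$
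$$\mathbb P\Big(\big|\tfrac1n\log E_0^{\Omega,\tau}[e^{\lambda\cdot X_n}]-\Lambda(\lambda)\big|>\varepsilon\Big)\le Ce^{-cn}.\tag{1.6}$$
*The choice $\tau(1)>n$ gives both bounds for RWRE.*

**Theorem 1.8 (Limit law for the static slowdown cost).** *Let $\mu$ be ballistic and non-arithmetic, $0<u<v$, and let $\mathcal E$ be a standard exponential variable. Then, in distribution under $\mu$,*
$$-n^{-\kappa}\log P_0^\omega(Z_n\le un)\ \Longrightarrow\ \Big(1-\frac uv\Big)\Big(\frac{\mathcal E}{Ku}\Big)^{1/s}.$$

### 1.4 Discussion

**Rate $n$.** The LDP in [2] assumes $d=1$, $\mu$ basic and $T_k\to\infty$. Our condition is equivalent to $\tau(k)/k\to\infty$. For the annealed statement in $d=1$, see [5]. Theorem 1.4 also gives a strong law in any dimension whenever $\mathcal I$ has a single zero.

The proof in [2] factorises the quenched moment generating function over the resampling intervals. This is exact when each new environment is centred at the current position of the walk. For the chain (1.2) the quenched increments are dependent, because the walk can choose where to meet the next environment. This choice is the source of the optimisation in $L_m$. We use neither the factorisation nor the LDP of [10] for space-time ergodic media. Remark 5.1 covers the recentred model.

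**Concentration.** For RWRE with basic $\mu$, [2] gives (1.6) with $e^{-cn^{1-\delta}}$. The order $n$ is optimal there for $\lambda\neq0$ and small $\varepsilon$. Indeed, forcing all drifts in $[-n,n]$ to be uniformly positive, or uniformly negative, has probability at least $e^{-Cn}$, and the two resulting cumulants differ by order $n$.

**The flat piece.** Gantert and Zeitouni [17] found the quenched exponent $\kappa$ for RWRE. By their work and that of Ahn and Peterson [1], the left-hand side in Theorem 1.8 oscillates a.s. between $0$ and $\infty$. Theorem 1.5 shows that cooling averages these oscillations out. For $T_k\sim Bk^\beta$ with $\beta>0$, the costs $-\log P(\text{speed}\le u)$ compare as follows.

| | RWRE | RWCRE |
|---|---|---|
| quenched | $n^{1-1/s}$, random prefactor | $n^{1-\beta/(s(1+\beta))}$, deterministic prefactor |
| annealed | $\log n$, prefactor independent of $u$ | $n^{1/(1+\beta)}\log n$, prefactor depending on $u$ |

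**Methods.** The coarse-graining follows ideas from first-passage percolation [21], and the fractional moment step follows [12]. Poisson limits for traps are known from the study of quenched fluctuations [14, 15, 23], and the constant $K$ appears in [15]. Lemma 3.1 is a spectral variant of tail estimates in [24, 9]. The matrix in Section 3 is a weighted Hardy operator, and its rank-one lower bound is Muckenhoupt's [22].

**What remains open.** We have no closed formula for $F$. Theorem 1.5 does not cover arithmetic laws or superpolynomial cooling. We prove Theorem 1.4(b) and the flat-piece results only for $d=1$.

## 2 Concentration of cumulants

In this section we prove Theorem 1.7. We fix a large integer $N$ and put $J=\lfloor n/N\rfloor$. Bounded values of $n$ are absorbed in $C$.

### 2.1 Lower bound

By continuity of $\mathcal I$ we may assume $0<|x|<1$. Choose $y_N\in\mathbb Z^d$ with $|y_N|\equiv N\pmod 2$ and $y_N/N\to x$. Let $\delta\in(0,1)$ and $N'=\lfloor(1-\delta)N\rfloor$. For large $N$, the event $|Z_{N'}/N'-x|<\delta(1-|x|)/2$ implies $|y_N-Z_{N'}|\le N-N'$. On it, $Z_N=y_N$ has conditional probability at least $\mathfrak c^{N-N'}$. Proposition 1.1 and $\delta\downarrow0$ give
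$$\liminf_{N\to\infty}\tfrac1N\log P_0^\omega(Z_N=y_N)\ge-\mathcal I(x)\quad\text{a.s.}$$
These variables are at least $\log\mathfrak c$. By Fatou's lemma we can fix $N$ with $y_N\ne0$, $|y_N/N-x|<\varepsilon/2$ and $\mathbb E\log P_0^\omega(Z_N=y_N)\ge-N(\mathcal I(x)+\varepsilon/4)$.

For $0\le j<J$ let
$$\xi_j=\log P^{\Omega,\tau}\big(X_{(j+1)N}=(j+1)y_N\mid X_{jN}=jy_N\big)\in[N\log\mathfrak c,0].$$
All but at most $\ell(n)$ of these have the law of $\log P_0^\omega(Z_N=y_N)$. Hence $\sum_j\mathbb E\xi_j\ge-n(\mathcal I(x)+\varepsilon/2)$ if $\eta$ is small. Since $\xi_j$ depends only on sites within distance $N$ of $jy_N$, the variables in each residue class modulo $2N+1$ are independent. Hoeffding's inequality in each class gives (1.5).

Taking for $x$ a maximiser of $\lambda\cdot x-\mathcal I(x)$ gives the lower deviation in (1.6).

### 2.2 Upper bound

Partition $\mathbb Z^d$ into cubes of side $N$. Below, $C_0$ and $C_1$ depend only on $d,\lambda,\mathfrak c$. Note that $|\Lambda(\lambda)|\le|\lambda|$.

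**1. Bad cubes are rare.** Let $\psi(x)=\log E_x^\omega[e^{\lambda\cdot(Z_N-x)}]$. Call a cube $B$ *bad* if $\max_B\psi>N(\Lambda(\lambda)+\varepsilon)$. If $|x-y|=i$, then forcing the first $i$ steps shows that
$$\mathfrak c^ie^{-|\lambda|i}e^{\psi(x)}\le E_y^\omega[e^{\lambda\cdot(Z_{N+i}-y)}]\le e^{|\lambda|i}e^{\psi(y)} .$$
So $\psi$ is Lipschitz, uniformly in $N$ and $\omega$. Applying (1.1) on a $\delta N$-net of $B$, whose size does not grow with $N$, we get $p_N:=\mu(B\text{ is bad})\to0$.

**2. Returning to a cube gains little.** We have $P_x^\omega(Z_t=x)^i\le E_x^\omega[e^{\lambda\cdot(Z_{it}-x)}]$. Letting $i\to\infty$ gives $P_x^\omega(Z_t=x)\le e^{t\Lambda(\lambda)}$ for all $x,t$, a.s. By ellipticity, $P_x^\omega(Z_t=y)\le\mathfrak c^{-|x-y|}P_x^\omega(Z_{t+|x-y|}=x)$. Therefore, for every cube $B$, every $x\in B$ and every $t\ge0$,
$$E_x^\omega[e^{\lambda\cdot(Z_t-x)};Z_t\in B]\le e^{t\Lambda(\lambda)+C_0N}.\tag{2.1}$$

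**3. Skeletons.** The *skeleton* of a path is the sequence of cubes $B_j\ni X_{jN}$, $0\le j\le J$. There are at most $3^{dJ}$ skeletons. Give $j<J$ the *label* $(\ell(jN),B_j)$, and call a label $(k,B)$ bad if $B$ is bad for $\omega_k$.

Any $r$ distinct labels include at least $r/3^d$ whose cube indices agree modulo $3$, and these are bad independently. So the probability that some skeleton has at least $\varepsilon J$ distinct bad labels is at most $3^{dJ}2^Jp_N^{\varepsilon J/3^d}$. This is at most $e^{-J}$ for large $N$. We work outside this event.

**4. Contribution of one skeleton.** Scan the indices starting from $j=0$, and use the Markov property.

- If the label of $j$ is good, move to $j+1$. This contributes a factor at most $e^{N(\Lambda(\lambda)+\varepsilon)}$ when $\ell(jN)=\ell((j+1)N)$. Otherwise, which happens at most $\ell(n)$ times, it contributes at most $e^{N\Lambda(\lambda)+2|\lambda|N}$.
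- If the label is bad, let $j'$ be the last index with the same label, and move to $j'+1$. The environment is constant between times $jN$ and $j'N$. By (2.1) the factor is at most $e^{(j'+1-j)N\Lambda(\lambda)+(C_0+2|\lambda|)N}$.

Each bad label is used at most once. Summing over skeletons gives
$$\frac1n\log E_0^{\Omega,\tau}[e^{\lambda\cdot X_n}]\le\Lambda(\lambda)+C_1\Big(\varepsilon+\eta+\frac1N+\frac Nn\Big).$$
As $\varepsilon$ is arbitrary, (1.6) follows. ∎

## 3 Slowdown cost for RWRE

In Sections 3 and 4, $\mu$ is ballistic and non-arithmetic.

### 3.1 Depth of the deepest trap

Let $r(y,x)=(1+\rho_y)\rho_{y+1}\cdots\rho_x$ for $y\le x$, and $r(y,x)=0$ otherwise. For an integer interval $I$ put
$$A_I=\big(\sqrt{r(y,x)}\big)_{y,x\in I},\qquad D_I=\|A_I\|^2,\qquad S_I=\|A_I\|_2^2=\sum_{y,x\in I}r(y,x).$$
Here $\|\cdot\|$ is the operator norm and $\|\cdot\|_p$ the Schatten norm. We have $1\le D_I\le S_I$. The operator norm of a matrix with nonnegative entries is monotone in those entries. Also $\mathbb Er(y,x)\le2\langle\rho\rangle^{x-y}$ and $\mathbb E[r(y,x)^s]\le C$.

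**Lemma 3.1 (Short intervals).** *If $t\to\infty$, $R/\log t\to\infty$ and $R\le\log^4t$, then $\mathbb P(D_{[1,R]}>t)\sim KRt^{-s}$.*

*Proof.* Let $M_z=\sum_{y=1}^zr(y,z)$, so that $M_0=0$ and $M_z=1+\rho_z+\rho_zM_{z-1}$. Reversing the order of the sites shows that $M_z$ increases in law to $M$. Let $\zeta=\min\{z:M_z>\sqrt t\}$. By ellipticity, $M_\zeta\le C\sqrt t$.

If $\zeta>R$, then $D_{[1,R]}\le R\sqrt t<t$. If $\zeta\le R$, put $U'=\sum_{x=\zeta}^R\rho_{\zeta+1}\cdots\rho_x$. The submatrix with $y\le\zeta\le x$ has rank one and squared norm $M_\zeta U'$. Hence
$$M_\zeta U'\le D_{[1,R]}\le S_{[1,R]}\le M_\zeta U'+R\sqrt t+S_{(\zeta,R]}.\tag{3.1}$$
The inequalities of Minkowski and Markov give $\mathbb P(S_{[1,R]}>a)\le CR^{2s}a^{-s}$. Thus $\mathbb P(\zeta\le R)\le CR^{2s}t^{-s/2}\to0$. Since $\zeta$ is a stopping time, also
$$\mathbb P(\zeta\le R,\ S_{(\zeta,R]}>t^{3/4})\le CR^{4s}t^{-5s/4}=o(t^{-s}).$$

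The infinite series extending $U'$ is a copy of $U$, independent of $(\zeta,M_\zeta)$. On $\{\zeta\le(1-\delta)R\}$ it exceeds $U'+1$ with probability at most $C\langle\rho\rangle^{\delta R}=o(t^{-s})$. Put $e(R)=\mathbb E[M_\zeta^s;\zeta\le R]$. Since $t/M_\zeta\to\infty$ uniformly, (3.1) and Proposition 1.3 give
$$(C_U-o(1))\,e((1-\delta)R)-o(1)\le t^s\,\mathbb P(D_{[1,R]}>t)\le(C_U+o(1))\,e(R)+o(1).$$

It remains to show that $e(R)\sim R\,\mathbb Eh(M)$. Because $\langle\rho^s\rangle=1$, the conditional mean of $M_{z+1}^s-M_z^s$ is $h(M_z)$. Hence
$$e(R)=\sum_{z=0}^{R-1}\mathbb E[h(M_z);\zeta>z]-\mathbb E[M_R^s;\zeta>R].$$
The last expectation is at most $\mathbb E[(M\wedge\sqrt t)^s]=O(\log t)=o(R)$. The function $h$ is increasing and $\mathbb Eh(M)<\infty$, so the $h(M_z)$ are uniformly integrable. As $\mathbb P(\zeta\le R)\to0$, the sum is asymptotic to $R\,\mathbb Eh(M)$. ∎

**Lemma 3.2 (Long intervals).** *Let $a_T,b_T$ be integers with $a_T/T\to x$ and $b_T/T\to y>x$. Then*
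$$T^{1/s}/D_{[a_T,b_T)}\Longrightarrow W_1(x,y),$$
*jointly for finitely many such pairs. All moments of the left-hand side stay bounded.*

*Proof.* Cut $[1,n]$ into blocks of length $R=\lfloor\log^3n\rfloor$, the last possibly shorter, and let $R'=\lfloor\log^2n\rfloor$. Split the entries of $A_{[1,n]}$ into three matrices.

- The first is block diagonal. Its squared norm is the maximum of $D_I$ over the blocks. By independence and Lemma 3.1, this is at most $n^{1/s}/w$ with probability tending to $e^{-Kw^s}$.
- The second has the other entries at distance less than $R'$ from the diagonal. They lie in disjoint windows of length $2R'$ around the block boundaries. By Lemma 3.1, its squared norm exceeds $\varepsilon n^{1/s}$ with probability $O(R'/R)$.
- The third has the remaining entries. Its squared norm has mean $O(n\langle\rho\rangle^{R'})$.

Thus $n^{1/s}/D_{[1,n]}\Rightarrow W_1(0,1)$. For adjacent intervals $I$ and $I'$, with $I$ on the left,
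$$0\le\sqrt{D_{I\cup I'}}-\sqrt{D_I\vee D_{I'}}\le\Big(\sum_{z\in I,\,z'\in I'}r(z,z')\Big)^{1/2},\tag{3.2}$$
and the sum has bounded mean. So moving an endpoint by $o(T)$ is negligible. Cutting at all the endpoints and using independence of disjoint intervals gives the joint convergence.

For the moments, use blocks of length $\lfloor\log^2t\rfloor$. Lemma 3.1 gives $\mathbb P(D_{[1,n]}\le t)\le\exp(-cnt^{-s})$ for $t_0\le t\le n^{1/s}$. Decreasing $c$ extends this to $1\le t\le t_0$. Since $D\ge1$, we get $\mathbb P(n^{1/s}/D_{[1,n]}\ge w)\le e^{-cw^s}$ for all $w\ge1$ and large $n$. ∎

### 3.2 From depths to hitting times

For $b\ge a+2$, let $H^{a,b}$ be the hitting time of $b$ for the walk started at $a$ and reflected there, that is, with $\rho_a$ set to $0$.

**Lemma 3.3 (Reflected walk).** *In the setting of Lemma 3.2,*
$$-T^{-\kappa}\log P^\omega(H^{a_T,b_T}>T)\Longrightarrow c_1(x,y),$$
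*jointly and with bounded moments.*

*Proof.* Write $a,b,H$ for $a_T,b_T,H^{a_T,b_T}$.

**1. Spectral representation.** Let $Q$ be the transition matrix of the reflected walk restricted to $[a,b)$. By reversibility and periodicity, its eigenvalues $q_1\ge q_2\ge\dots$ lie in $(-1,1)$ and are symmetric about $0$. We have the classical formula (see [16])
$$E^\omega[z^H]=\prod_i\frac{(1-q_i)z}{1-q_iz},\qquad 0<z<1/q_1.\tag{3.3}$$
It follows from Cramer's rule for the corner entry of $(1-zQ)^{-1}$. With $\sigma_i=1/(1-q_i)$, it gives $E^\omega H=\sum\sigma_i$ and $\operatorname{Var}^\omega H\le\sum\sigma_i^2$. Pairing $q_i$ with $-q_i$ shows that $H$ has the law of $2G+H'$, where $G$ and $H'\ge0$ are independent and $P(G>j)=q_1^{2j}$.

Let $A$ be $A_{[a,b)}$ with $\rho_a=0$. The edge $(j,j+1)$ has resistance $R_j=\rho_{a+1}\cdots\rho_j$, and $\pi(z)=(1+\rho_z)/R_z$ is reversible. The Green function is
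$$(1-Q)^{-1}(z,z')=\pi(z')\sum_{z\vee z'\le j<b}R_j .$$
Since $r(z,j)=\pi(z)R_j$ for $z\le j$, this matrix is similar to $AA^{\top}$. So the $\sigma_i$ are the squared singular values of $A$, and
$$D_{(a,b)}\le\sigma_1\le D_{[a,b)},\qquad S_{(a,b)}\le\sum_i\sigma_i\le S_{[a,b)}.$$
In particular, Lemma 3.2 applies to $T^{1/s}/\sigma_1$.

**2. Mean and variance.** We claim that
$$\sum_i\sigma_i=\frac{b-a}v+o_{\mathbb P}(T),\qquad\sum_i\sigma_i^2=o_{\mathbb P}(T^{1+1/s}).\tag{3.4}$$
The first statement is the ergodic theorem for $j\mapsto\sum_{z\le j}r(z,j)$, which has mean $1/v$. The terms with $z\le a$ have bounded total mean, as in (3.2).

For the second, write $A=A'+A''$, where $A'$ has the entries at distance less than $N$ from the diagonal. By ellipticity, $\|A'\|_4^4\le C_NT$. Also $\|A''\|_4^4\le\sigma_1\|A''\|_2^2$ and $\mathbb E\|A''\|_2^2\le CT\langle\rho\rangle^N$. Since $\sum\sigma_i^2=\|A\|_4^4$, the claim follows on letting $T\to\infty$ and then $N\to\infty$.

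**3. Tail bounds.** Choose $z>1$ with $1-1/z=(1-\delta)/\sigma_1=:\eta$. Then (3.3) reads $E^\omega[z^H]=\prod_i(1-\eta\sigma_i)^{-1}$. By Markov's inequality and (3.4),
$$\log P^\omega(H>T)\le-\eta T+\eta\sum_i\sigma_i+C_\delta\,\eta^2\sum_i\sigma_i^2=-(1-\delta)\frac{T-(b-a)/v}{\sigma_1}+o_{\mathbb P}(T^\kappa).$$

Conversely, $P(2G>t)\ge q_1^t$ for $t\ge0$, and $E[2G]\le2\sigma_1=o_{\mathbb P}(T)$. By Chebyshev's inequality and (3.4), $H'\ge(b-a)/v-o_{\mathbb P}(T)$ with probability at least $1/2$. Hence
$$P^\omega(H>T)\ge\tfrac12\,q_1^{(T-(b-a)/v)_++o_{\mathbb P}(T)}.$$
Since $-\log q_1=(1+o_{\mathbb P}(1))/\sigma_1$, the two bounds and Lemma 3.2 give the convergence.

Finally, the $2\times2$ corner of $Q$ shows that $q_1\ge\sqrt{\mathfrak c}$. Therefore $-\log P^\omega(H>T)\le-T\log q_1\le CT/\sigma_1$, which bounds the moments. ∎

### 3.3 From hitting times to half-lines

For real $a,b$ define, with $z$ ranging over integers,
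$$p^-(a,b)=\inf_{z\le a}P_z^\omega(Z_T\le b),\qquad p^+(a,b)=\sup_{z\ge a}P_z^\omega(Z_T\le b).$$

**Proposition 3.4 (One environment).** *Let $a_T/T\to x$ and $b_T/T\to y$. For either sign,*
$$-T^{-\kappa}\log p^\pm(a_T,b_T)\Longrightarrow c_1(x,y)\quad\text{in }[0,\infty],$$
*jointly for finitely many pairs. If $x<y$, all moments stay bounded as $T\to\infty$.*

*Proof.* By rounding we may take $a=a_T$ and $b=b_T$ to be integers, and then $p^-\le p^+$. Reflection only shortens the passage time, so for $b\ge a+2$,
$$p^-(a,b)\ge P^\omega(H^{a,b}>T).$$
Now let $a\le b$ and $j\ge1$. A walk from $z\ge a$ with $Z_T\le b$ either stays to the left of $b+j$ up to time $T$, or travels from $b+j$ to $b$. Therefore
$$p^+(a,b)\le P^\omega(H^{a-j,b+j}>T)+P_a^\omega(H_{a-j}<\infty)+P_{b+j}^\omega(H_b<\infty).$$
The gambler's ruin formula gives $P_j^\omega(H_0<\infty)\le\sum_{i\ge j}\rho_1\cdots\rho_i$, whence
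$$P_0^\mu(H_{-j}<\infty)\le C\langle\rho\rangle^j.\tag{3.5}$$
For $j=\lceil\delta T\rceil$, the last two terms in the bound on $p^+$ are thus at most $e^{-cT}$ with probability tending to one. Apply Lemma 3.3 and let $\delta\downarrow0$. Almost surely $c_1(x-\delta,y+\delta)\uparrow c_1(x,y)$, also when $x=y$. The case $a>b$ follows by monotonicity of $p^+$ in $b$. ∎

Taking $a_T=0$ and $b_T=uT$ proves Theorem 1.8.

## 4 Trap percolation

### 4.1 The time constant

The costs $c_k$ are upper semicontinuous, so the infimum defining $L_m(y)$ may be restricted to rational $x_1,\dots,x_{m-1}$.

**Lemma 4.1 (Shape of the rate function).** *For $u>0$, $L_m(mu)/m$ converges a.s. and in $L^1$ to a constant $F(u)$. Both $F$ and $F_\beta$ are finite, convex and nonincreasing on $(0,\infty)$. They are positive exactly on $(0,v)$, and of order $u^{-1/s}$ as $u\downarrow0$.*

*Proof.* Convergence follows from Kingman's subadditive ergodic theorem, applied to the i.i.d. sequence of the $\Pi_k$ shifted by $-(k-1)u$. The straight path gives
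$$F(u)\le\mathbb E\,c_1(0,u)=\Gamma(1+1/s)\,(1-u/v)_+\,(Ku)^{-1/s}.$$
Increasing $x_m$ lowers the cost, so $F$ is nonincreasing. Concatenating paths gives midpoint convexity, and hence convexity.

For $u<v$ put $u_1=2u\wedge\frac{u+v}2$ and $\eta=1-u/u_1$. A path from $0$ to $mu$ has at least $\eta m$ steps of length at most $u_1$. With $i_k=\lfloor x_k/u\rfloor$, each such step costs at least
$$(1-u_1/v)\,W_k\big(i_{k-1}u,(i_{k-1}+3)u\big).$$
For a fixed sequence $(i_k)$ these variables $W_k$ are independent, and each is below $\varepsilon u^{-1/s}$ with probability at most $3K\varepsilon^s$. There are at most $4^m$ sequences. So the probability that some sequence has at least $\eta m/2$ such small values is at most $8^m(3K\varepsilon^s)^{\eta m/2}$. This tends to zero for small $\varepsilon=\varepsilon(\eta)$, and therefore
$$F(u)\ge\tfrac12\eta\,\varepsilon\,(1-u_1/v)\,u^{-1/s}>0.$$
For $u\le v/3$ we have $\eta=1/2$, which gives the order at $0$.

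Convexity and monotonicity pass to $F_\beta$ through (1.4). Since $\gamma\ge1$, Jensen's inequality gives $F\le F_\beta$, and constant $\phi$ gives $F_\beta\le F\int_0^1\gamma$. The remaining claims follow. ∎

In particular $F_0=F$, and $F_\beta$ is continuous and strictly decreasing on $(0,v]$.

### 4.2 From RWCRE to trap percolation

Fix $m$. Consider a walk that uses $m$ independent environments in succession, each for a time asymptotic to $T$. Define $\mathbf p^\pm(a,b)$ as $p^\pm(a,b)$, with the final position of this walk in place of $Z_T$.

**Lemma 4.2 (Finitely many environments).** *If $b_T/T\to y>0$, then $\xi_T^\pm:=-T^{-\kappa}\log\mathbf p^\pm(0,b_T)\Rightarrow L_m(y)$, with bounded moments.*

*Proof.* Since $\xi_T^+\le\xi_T^-$, it suffices to bound $\xi_T^-$ from above and $\xi_T^+$ from below. Let $p_k^\pm$ refer to the $k$-th environment.

**Upper bound.** For $0=x_0<\dots<x_m=y$, the Markov property gives
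$$\mathbf p^-(0,b_T)\ge\prod_{k=1}^mp_k^-(x_{k-1}b_T/y,\ x_kb_T/y).$$
By Proposition 3.4, one such path bounds the moments. For any finite set of paths, $\xi_T^-$ is at most a variable that converges in law to the minimum of $\sum_kc_k(x_{k-1},x_k)$ over that set. These minima decrease to $L_m(y)$ as the set exhausts the rational paths.

**Lower bound.** Fix $\delta\in(0,1)$ and record the cells $[i_k\delta T,(i_k+1)\delta T)$ occupied at the intermediate resampling times. For large $T$,
$$\mathbf p^+(0,b_T)\le\sum_{(i_k)}\prod_{k=1}^mp_k^+\big(i_{k-1}\delta T,(i_k+1)\delta T\big),$$
where $i_0=0$, $i_m=\lfloor y/\delta\rfloor$ and $|i_k|\delta\le y+2m+2$. The number of terms does not depend on $T$. So $\xi_T^+$ is at least a variable that converges in law to
$$L^\delta=\min_{(i_k)}\sum_kc_k\big(i_{k-1}\delta,(i_k+1)\delta\big).$$

It remains to show that $\liminf_{\delta\downarrow0}L^\delta\ge L_m(y)$ a.s. Take a sequence $\delta\downarrow0$ along which $L^\delta$ has a finite limit and the minimisers satisfy $i_k\delta\to x_k$. Then $0=x_0\le\dots\le x_m=y$.

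The lowest point of $\Pi_k$ over the $k$-th interval has bounded height. If $x_{k-1}<x_k$, this is because the interval contains a fixed subinterval. If $x_{k-1}=x_k$, it is because the cost is bounded. By local finiteness, along a subsequence this point is a fixed $(z_k,w_k)$ with $z_k\in[x_{k-1},x_k]$. The limit of $L^\delta$ is then $\sum_k(1-(x_k-x_{k-1})/v)_+w_k$.

Almost surely, no two of the processes share a first coordinate, and none has a point above $0$ or $y$. Hence $0<z_1<\dots<z_m<y$. Moving each $x_k$, $0<k<m$, arbitrarily little into $(z_k,z_{k+1})$ gives admissible paths. So $L_m(y)$ is at most this limit. ∎

## 5 Proofs of the LDPs

### 5.1 Proof of Theorem 1.4

Let $T_k^n=\tau(k)\wedge n-\tau(k-1)\wedge n$. Under the annealed law, $X_n$ is a sum of independent copies of the $Z_{T_k^n}$, $k\le\ell(n)$.

**Part (a).** Apply Theorem 1.7 and the Borel–Cantelli lemma for rational $x,\lambda,\varepsilon$. Then (1.5) and continuity of $\mathcal I$ give the quenched lower bound. By (1.6) and Lipschitz continuity in $\lambda$, the scaled cumulants converge to $\Lambda$ everywhere. The Gärtner–Ellis upper bound, which needs no smoothness, then holds with $\Lambda^*=\mathcal I$.

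For the annealed law, given $x\in\mathbb D$, $\lambda$ and $\varepsilon$, there is a $C$ such that for all $T\ge0$,
$$E_0^\mu[e^{\lambda\cdot Z_T}]\le e^{T(\Lambda^{\rm ann}(\lambda)+\varepsilon)+C},\qquad P_0^\mu(|Z_T-Tx|\le\varepsilon T+C)\ge e^{-T(\mathcal I^{\rm ann}(x)+\varepsilon)}.$$
Multiply over the intervals, use $C\ell(n)=o(n)$, and conclude as before.

**Part (b).** Assume the quenched LDP holds with rate function $\mathcal I$. By Varadhan's lemma and bounded convergence,
$$\tfrac1n\,\mathbb E\log E_0^{\Omega,\tau}[e^{\lambda X_n}]\to\Lambda(\lambda).\tag{5.1}$$

*Case $v>0$.* Let $\nu$ be a limit point of $\nu_n=\frac1n\sum_kT_k^n\delta_{T_k^n}$ on the compact space $\mathbb N\cup\{\infty\}$. For $\lambda>0$ put
$$f_\lambda(T)=\frac1{\lambda T}\log\big(E_0^\mu[e^{\lambda Z_T}]\,E_0^\mu[e^{-\lambda Z_T}]\big)\in[0,2].$$
By (1.1) this extends continuously to $T=\infty$. Since $\mathcal I(0)=\mathcal I(v)=0$, (5.1) and Jensen's inequality give
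$$v\le\frac{\Lambda(\lambda)+\Lambda(-\lambda)}\lambda\le\int f_\lambda\,d\nu .$$
As $\lambda\downarrow0$, $f_\lambda(T)\to0$ for finite $T$. Moreover $f_\lambda(\infty)\to v$, because $\mathcal I^{\rm ann}$ has zero set $[0,v]$. Hence $\nu=\delta_\infty$, and $(\ell(n)-1)/n\le\int T^{-1}d\nu_n\to0$.

*Case $v=0$.* Now $\mathcal I$ has a unique zero, so $E_0^{\mu,\tau}X_n=o(n)$. At the last step of each completed interval, raise the probability of a left jump by $\delta\le\mathfrak c/2$. The relative entropy of this change is at most $C\delta^2(\ell(n)-1)$. It lowers the annealed mean by $2\delta(\ell(n)-1)$, since each new environment is stationary and independent of the past. The entropy inequality with $\delta=\lambda/C$, together with (5.1), gives
$$\Lambda(-\lambda)\ge c\lambda^2\limsup_{n\to\infty}\ell(n)/n\qquad\text{for small }\lambda>0.\tag{5.2}$$

We show that $\Lambda(-\lambda)=O(\lambda^3)$. Let $x>0$ be small and $N=\lceil x^{-1/2}\rceil$. By reversibility, $P_0^\omega(Z_j=-N)\le C\rho_{-N+1}\cdots\rho_0$ for all $j$. By the central limit theorem, the product is at most $e^{-N^{1/3}}$ with probability at least $1/3$. Hence $P_0^\mu(H_{-N}>Nx^{-2})\ge1/4$, and a union bound gives $P_0^\mu(H_{-1}>x^{-2})\ge1/(4N)$. It follows that $\mathbb E\log E_0^\omega[e^{-x^2H_{-1}}]\le-c\sqrt x$. Now
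$$P_0^\omega(Z_n\le-xn)\le e^{x^2n}\prod_{0\le i<\lfloor xn\rfloor}E_{-i}^\omega\big[e^{-x^2H_{-i-1}}\big],$$
so the ergodic theorem gives $\mathcal I(-x)\ge cx^{3/2}-x^2$. By monotonicity, $\mathcal I(-x)\ge c'x^{3/2}$ on $[0,1]$. Thus $\Lambda(-\lambda)=O(\lambda^3)$, and (5.2) forces $\ell(n)/n\to0$. ∎

**Remark 5.1 (Recentred environments).** Part (a) also holds if each new environment is centred at the position of the walk, so that the quenched increments are independent. Let $V_T$ be either of
$$\big|\log E_0^\omega[e^{\lambda\cdot Z_T}]-T\Lambda(\lambda)\big|,\qquad\big(-\log P_0^\omega(|Z_T-Tx|\le\varepsilon T+d+1)-T\mathcal I(x)\big)_+ .$$
Then $V_T\le CT$, and the static case of Theorem 1.7 gives $\sup_T\mathbb Ee^{c(V_T-\varepsilon T)}<\infty$ for some $c>0$. So the sum of these errors over the intervals exceeds $2\varepsilon n$ with probability at most $C^{\ell(n)}e^{-c\varepsilon n}$. The proof ends as above.

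### 5.2 Proof of Theorem 1.5

**1. Reductions.** It suffices to prove that, for each $u\in(0,v)$, almost surely
$$-a_n^{-1}\log P_0^{\Omega,\tau}(X_n\le un)\to F_\beta(u).\tag{5.3}$$
Indeed, by monotonicity and continuity, (5.3) then holds for all such $u$ simultaneously. Since $F_\beta$ is strictly decreasing, taking differences gives the lower bound for open sets. By Theorem 1.4, the complement of any neighbourhood of $[0,v]$ has probability at most $e^{-cn}$ for large $n$. As $a_n=o(n)$, this and (5.3) give the upper bound for closed sets.

Fix a small $\varepsilon>0$, and let $m$ be an integer to be chosen. Put $n_j=\tau(jm)$ and $\Delta_j=n_j-n_{j-1}$. By (1.3), $n_{J+1}\sim n_J$, and $a_n\sim a_{n_J}$ for $n_J\le n\le n_{J+1}$. Since $F_\beta$ is continuous, it is enough to prove each bound in (5.3) along $n=n_J$, up to an error $O(\varepsilon)$.

For $n=n_J$ write
$$T_*=T_{Jm},\qquad t_j=n_j/n,\qquad b_j=\Delta_jT_*^{-1/s},\qquad j_0=\lceil\varepsilon J\rceil .$$
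By (1.3), $t_{j_0}\le\varepsilon+o(1)$ and $JmT_*^\kappa\sim(1+\beta)a_n$. Uniformly in $j_0<j\le J$,
$$b_j\sim a_n(t_j-t_{j-1}),\qquad mT_{jm}^\kappa\sim\gamma(t_j)\,b_j,\qquad\Delta_j\sim(j/J)^\beta\,mT_*.\tag{5.4}$$
Let $\mathbf p_j^\pm$ refer to the walk between times $n_{j-1}$ and $n_j$. These quantities are independent over $j$. Lemma 4.2 applies to them with $T=T_{jm}$, and by stationarity from any integer starting point.

**2. Lower bound on the probability.** Take a step function $\phi>0$ with $\int\phi<u$, and take $\varepsilon<u-\int\phi$. Choose $m$ such that $\mathbb EL_m(mz)\le m(F(z)+\varepsilon)$ for every value $z$ of $\phi$. Put $y_{j_0}=n_{j_0}$ and $y_j=y_{j-1}+\lfloor\phi(t_j)\Delta_j\rfloor$. Then $X_{n_{j_0}}\le y_{j_0}$ always, and $y_J\le un$ for large $J$. Hence
$$-\log P_0^{\Omega,\tau}(X_n\le un)\le\sum_{j_0<j\le J}T_{jm}^\kappa\,\xi_j,\qquad\xi_j=-T_{jm}^{-\kappa}\log\mathbf p_j^-(y_{j-1},y_j).$$

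By Lemma 4.2, for large $J$ the independent variables $\xi_j$ have bounded fourth moments and means at most $m(F(\phi(t_j))+2\varepsilon)$. Their weights are $O(a_n/J)$. So the sum exceeds its mean by $\varepsilon a_n$ with probability $O(J^{-2})$. By Borel–Cantelli and (5.4), almost surely
$$\limsup_{J\to\infty}\,-a_n^{-1}\log P_0^{\Omega,\tau}(X_n\le un)\le\int_0^1\gamma\,\big(F(\phi)+2\varepsilon\big)+\varepsilon .$$
By continuity of $F_\beta$, the infimum of $\int\gamma F(\phi)$ over such $\phi$ is $F_\beta(u)$.

**3. Upper bound: duality.** Let $-\theta<0$ be a subgradient of $F_\beta$ at $u$, and put
$$g(t)=\inf_{z>0}\,[\gamma(t)F(z)+\theta z].$$
This function is nonincreasing, and the choice $z=v$ shows $0\le g\le\theta$. Every positive step function satisfies
$$\int(\gamma F(\phi)+\theta\phi)\ge F_\beta\Big(\int\phi\Big)+\theta\int\phi\ge F_\beta(u)+\theta u .$$
Take $\phi=v$ on $[0,1/N]$, and on $(i/N,(i+1)/N]$ take a near-minimiser for $g(i/N)$. Since $\gamma$ is nonincreasing, letting $N\to\infty$ gives
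$$\int_0^1g\ge F_\beta(u)+\theta u.\tag{5.5}$$

**4. Upper bound: one group of environments.** Put $\lambda=\theta T_*^{-1/s}$, and partition $\mathbb Z$ into cells of length $mT_*$. For a cell $B$ let
$$\Psi_j(B)=\max_{x\in B}E^{\Omega,\tau}\big[e^{-\lambda(X_{n_j}-x)}\mid X_{n_{j-1}}=x\big]\le e^{\theta b_j}.$$
We claim that $m$ can be chosen such that, for all large $J$, all $j_0<j\le J$ and all $B$,
$$\mathbb P\big(\Psi_j(B)>e^{-(g(t_j)-\varepsilon)b_j}\big)\le p:=e^{-4\theta/\varepsilon}.\tag{5.6}$$

Choose $\delta$ with $1/\delta\in\mathbb N$, $(1+2\theta)\delta<\varepsilon$ and $F(\delta)\ge2\theta+1$. By (5.4), $B$ is covered by at most $4\varepsilon^{-\beta}/\delta$ intervals $[x_0,x_0+\delta\Delta_j]$ with $x_0\in\mathbb Z$, and $\gamma(t_j)\le2\varepsilon^{-\beta/s}$. Neither bound depends on $m$. Take first $m$ and then $J$ large. By Lemmas 4.1 and 4.2 and (5.4), with probability at least $1-p$,
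$$\mathbf p_j^+(x_0,x_0+z\Delta_j)\le e^{-(\gamma(t_j)F(z)-\delta)b_j}$$
for all these $x_0$ and all $z\in\{\delta,2\delta,\dots,1+\delta\}$.

On this event, let $x\in[x_0,x_0+\delta\Delta_j]$. Split the expectation according to the smallest $z$ with $X_{n_j}\le x_0+z\Delta_j$.

- If $z>\delta$, then $X_{n_j}-x\ge(z-2\delta)\Delta_j$. The contribution is at most $e^{-(g(t_j)-(1+2\theta)\delta)b_j}$.
- If $z=\delta$, use $X_{n_j}-x\ge-\Delta_j$. The contribution is at most $e^{-(F(\delta)-\delta-\theta)b_j}\le e^{-g(t_j)b_j}$.

There are $1+1/\delta$ terms and $b_j\to\infty$, so (5.6) follows.

**5. Upper bound: fractional moments.** Let $q=1/(\varepsilon mT_*^\kappa)$. For large $J$ we have $q\le1$ and $qb_j\le2/\varepsilon$. By (5.6),
$$\mathbb E[\Psi_j(B)^q]\le(1+pe^{2\theta qb_j})\,e^{-q(g(t_j)-\varepsilon)b_j}\le2e^{-q(g(t_j)-\varepsilon)b_j}.$$
Recording the cells $B_j\ni X_{n_j}$ gives
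$$E_0^{\Omega,\tau}[e^{-\lambda X_n}]\le e^{\lambda n_{j_0}}\Sigma,\qquad\Sigma=\sum_{B_{j_0},\dots,B_{J-1}}\ \prod_{j_0<j\le J}\Psi_j(B_{j-1}),$$
where the sum runs over the cell sequences that the walk can follow. Since $\Delta_j\le2mT_*$, there are at most $CJ5^J$ of them. Subadditivity of $x\mapsto x^q$ and independence yield
$$\mathbb E[\Sigma^q]\le CJ\,10^J\exp\Big(-q\sum_j(g(t_j)-\varepsilon)b_j\Big).$$
By Markov's inequality and Borel–Cantelli, almost surely for large $J$,
$$\log\Sigma\le\frac Jq\log20-\sum_j(g(t_j)-\varepsilon)b_j\le-a_n\Big(\int_0^1g-O(\varepsilon)\Big).$$
Here we used (5.4) and $J/q\sim\varepsilon(1+\beta)a_n$.

Finally, $P_0^{\Omega,\tau}(X_n\le un)\le e^{\lambda un}E_0^{\Omega,\tau}[e^{-\lambda X_n}]$, with $\lambda n\sim\theta a_n$ and $\lambda n_{j_0}=O(\varepsilon)a_n$. By (5.5), the probability is at most $\exp(-a_n(F_\beta(u)-O(\varepsilon)))$. This proves (5.3). ∎

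### 5.3 Proof of Theorem 1.6

The rate is $o(n)$. As in Step 1 above, it suffices to treat $P_0^{\mu,\tau}(X_n\le un)$ for $u\in(0,v)$ along $n=\tau(N)$. Put $\alpha=(u/v)^{1/(1+\beta)}$. The increments $Y_k=X_{\tau(k)}-X_{\tau(k-1)}$ are independent. By (1.3), $\log T_k\sim\log T_N$ uniformly for $\varepsilon N\le k\le N$.

**Lower bound.** Fix $\alpha'\in(0,\alpha)$. Require $Y_k\le(v+\varepsilon)T_k$ for $k\le\alpha'N$, and $Y_k\le\varepsilon T_k$ for $\alpha'N<k\le N$. For small $\varepsilon$ and large $N$ this implies $X_n\le un$. By the static law of large numbers and Proposition 1.2, its probability is at least
$$c^N\,T_N^{-((s-1)(1-\alpha')+o(1))N}.$$

**Upper bound.** By (3.5), $\sup_TE_0^\mu[e^{c(Z_T)_-}]<\infty$ for some $c>0$. So $\sum_k(Y_k)_-\le\varepsilon n$ outside an event of probability at most $C^Ne^{-c\varepsilon n}$, which is negligible.

Call $k$ *fast* if $Y_k>(v-\varepsilon)T_k$. If $X_n\le un$ and $\sum_k(Y_k)_-\le\varepsilon n$, then the fast intervals have total length at most $(u+\varepsilon)n/(v-\varepsilon)$. Fix $\alpha'\in(\alpha,1)$. By (1.3), any $\alpha'N$ of the first $N$ intervals have total length at least $((\alpha')^{1+\beta}-o(1))n$. For small $\varepsilon$, therefore, at least $(1-\alpha'-\varepsilon)N$ indices in $(\varepsilon N,N]$ are not fast. By Proposition 1.2 this has probability at most
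$$2^N\,T_N^{-((s-1)(1-\alpha'-\varepsilon)-o(1))N}.$$

Since $T_N\to\infty$, the factors $c^N$ and $2^N$ are negligible. Let $\varepsilon\downarrow0$ and $\alpha'\to\alpha$ in both bounds. ∎
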